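# A rigorous test of two-parametric eddy viscosity in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-parametric eddy viscosity (TPEV) of a randomly stirred two-dimensional (2D) flow with a Kolmogorov spectrum is derived from the nonlinear equation of motion, without closure or simulation. The flow has dissipation of order $2/3$ and a small Reynolds number $\lambda$ at every scale. In every steady state, the band-averaged TPEV is proved to agree with the test field model (TFM) and the renormalization group (RG) theory, uniformly over a range of wave numbers as wide as $\exp(c/\lambda^2)$. A constant inverse energy flux, the $k_c^{-4/3}$ law and the change of sign of TPEV follow. The cusp of TPEV and its saturation are obtained in closed form.

---

The vorticity $\zeta$ of a stirred incompressible flow in a $2\pi\times2\pi$ periodic box obeys

$$
\partial_t\zeta+\lambda\,u\cdot\nabla\zeta=-\mathcal D\zeta+f,\qquad u=\nabla^\perp\nabla^{-2}\zeta, \tag{1}
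$$

where $\mathcal D$ is the dissipation, $f$ is the force and $\lambda$ measures the nonlinearity. Since energy and enstrophy are both inviscid invariants, no constant viscosity can represent the action of small scales on large ones. Kraichnan [1] therefore let the eddy viscosity depend on the resolved wave number $k$ as well as on the cutoff $k_c$.

Put $\theta_{\bf k}=\zeta_{\bf k}/k$ and $U_{\bf k}=\langle|\theta_{\bf k}|^2\rangle$. The nonlinear term contributes $-\frac\lambda2\sum A_k\theta_{\bf p}\theta_{\bf q}$ to $\partial_t\theta_{-\bf k}$, where the sum is over ${\bf k}+{\bf p}+{\bf q}=0$ and

$$
A_k=\frac{({\bf p}\times{\bf q})(q^2-p^2)}{kpq}.
$$

The coefficients $A_p$ and $A_q$ follow by cyclic permutation, and $A_k+A_p+A_q=0$. The subgrid transfer and TPEV are

$$
T({\bf k}|k_c)=-\lambda\sum_{\max(p,q)>k_c}A_k\,{\rm Re}\langle\theta_{\bf k}\theta_{\bf p}\theta_{\bf q}\rangle,\qquad
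\nu({\bf k}|k_c)=-\frac{T({\bf k}|k_c)}{2k^2U_{\bf k}}. \tag{2}
$$

Quasi-normal closures make the substitution

$$
\langle\theta_{\bf k}\theta_{\bf p}\theta_{\bf q}\rangle\ \to\ -\lambda\Theta\,(A_kU_{\bf p}U_{\bf q}+A_pU_{\bf q}U_{\bf k}+A_qU_{\bf k}U_{\bf p}). \tag{3}
$$

In a Kolmogorov range, the triad relaxation times of both TFM [1] and the RG theory [2] are proportional to

$$
\Theta=(k^{2/3}+p^{2/3}+q^{2/3})^{-1}. \tag{4}
$$

The resulting TPEV is negative for $k\ll k_c$ and has a positive cusp at $k_c$. Chekhlov et al. [3] found this curve in a $512^2$ simulation, except that the cusp was flattened, which they traced to the depletion of the lowest modes. The curve was then used in large eddy simulation [4], and the negative eddy viscosity was examined again by closure and simulation in [5].

Rigorous work has addressed other quantities. The flux laws of [6] assume anomalous dissipation. The weak coupling theory of [7] concerns a Gaussian equilibrium, in which (2) vanishes. The steady states of [8] are equivalent to Gaussian measures, but this does not determine their triple moments. We know of no earlier derivation of the TFM and RG curve from an equation of the form (1) with a controlled error.

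Here we give such a derivation for the force and the effective damping of the RG theory [2], keeping the full nonlinearity. We take

$$
\mathcal D=(-\nabla^2)^{1/3},\qquad f\,dt=\sum_{{\bf k}\ne0}\sqrt{2a_k}\,e^{i{\bf k}\cdot x}d\beta_{\bf k}. \tag{5}
$$

The $\beta_{\bf k}=\beta_{-\bf k}^*$ are otherwise independent standard complex Brownian motions. The amplitudes satisfy $0\le a_k\le1$ and vanish for $k>k_f$. At $\lambda=0$ the steady state is a Gaussian velocity field $Z$ with $U^0_{\bf k}=a_kk^{-8/3}$. For $a_k=1$ this is the $k^{-5/3}$ spectrum, and $\lambda$ is the Reynolds number of every octave.

Constantin, Glatt-Holtz and Vicol [9] proved that (1) is globally well posed for any positive power of the Laplacian and white-in-time forcing of finitely many modes. They also proved that a steady state (invariant measure) exists, and that every steady state is carried by smooth fields and has finite moments of all Sobolev norms. These facts justify the Itô calculus and the rearrangements of series below.

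As in a simulation, we average over bands. Let $h(\xi,r)\ge0$ be smooth, nonzero and compactly supported in $0<\xi<r$. Let $\chi$ be smooth, compactly supported and equal to $1$ near $0$. Define

$$
\begin{aligned}
S&=\int dr\sum_{\bf k}h(k/K,r)\,k^2U_{\bf k}, &
\Pi&=\tfrac12\sum_{\bf k}\chi(k/K)\,T({\bf k}|0),\\
\mathcal T&=\int dr\sum_{\bf k}h(k/K,r)\,T({\bf k}|rK), &
\bar\nu&=-\mathcal T/2S .
\end{aligned} \tag{6}
$$

Thus $\Pi$ is the energy flux into wave numbers below $K$, and $\bar\nu$ is the sharp-cutoff TPEV averaged over a window of $k$ and $k_c$. A superscript $0$ denotes the value computed from (3) and (4) with $U=U^0$.

**Theorem.** *There are absolute constants $\lambda_0,c_0>0$ with the following property. Let $0<\lambda\le\lambda_0$, $1\le k_f\le\exp(c_0/\lambda^2)$ and $0<\alpha<1/2$. Then every steady state of (1), (5) satisfies, for all $K\ge1$,*

$$
|S-S^0|\le C\lambda^\alpha K^{4/3},\qquad
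|\Pi-\Pi^0|\le C\lambda^{2+\alpha},\qquad
|\mathcal T-\mathcal T^0|\le C\lambda^{2+\alpha}, \tag{7}
$$

*where $C$ depends only on $\alpha$, $h$ and $\chi$.*

*Suppose also that $a_k=1$ for $k\le k_f$. As $\lambda\to0$, $K\to\infty$ and $k_f/K\to\infty$, at any rates compatible with the bound on $k_f$,*

$$
\frac{\Pi}{\lambda^2}\to\Pi_*>0,\qquad
\frac{K^{4/3}\bar\nu}{\lambda^2}\to\frac{\pi}{16}\,
\frac{\iint h\,\xi^{1/3}r^{-4/3}N(\xi/r)\,d\xi\,dr}{\iint h\,\xi^{1/3}\,d\xi\,dr}. \tag{8}
$$

*Here $\Pi_*$ is an absolute constant and $N$ is the normalized TFM and RG curve, given by (25) below. It satisfies $N(0)=-1$, $N<0$ on $[0,1/2]$ and $N(1)>0$.*

The window may be taken arbitrarily narrow, so (8) determines the whole curve $\nu=\frac\pi{16}\lambda^2k_c^{-4/3}N(k/k_c)$.

The width of the range is the main difficulty. Large eddies sweep the mode $k$ at the rate $\lambda k$, which exceeds the damping rate once $k\gg\lambda^{-3}$. Over most of the range, the nonlinear term of (1) is therefore larger than the linear one. We first bound the velocity increments in the steady state. We then show that the flow is nearly Gaussian when seen from a fluid particle, and finally compute the triple moments.

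We begin with notation. Brackets average over both the ensemble and the box, and $\|F\|_n=\langle|F|^n\rangle^{1/n}$. We write $\delta_yF(x)=F(x+y)-F(x)$ and $\ell=(\ln1/\lambda)^{1/2}$. Constants $c,C$ never depend on $\lambda$, $k_f$, $a_k$ or $K$.

Choose a smooth radial $\varphi$, supported in $1/2\le k\le2$, such that the functions $\varphi_j(k)=\varphi(2^{-j}k)$ satisfy $\sum_{j\ge0}\varphi_j^2=1$ for $k\ge1$. Let $L_ju$ be the scalar field with Fourier coefficients $\varphi_j\theta_{\bf k}$. Then

$$
L_ju(x)=\int_{\mathbb R^2}\kappa_j(y)\cdot u(x+y)\,dy,\qquad \kappa_j(y)=2^{2j}\kappa(2^jy),
$$

where $\kappa$ is a Schwartz function with zero mean. The operator $L_j$ annihilates gradients, and $\sum L_j^*L_j$ is the identity on solenoidal fields of zero mean. For such fields $v,w$, integration by parts gives the commutator formula (compare [10])

$$
R_j(v,w)\equiv L_j(v\cdot\nabla w)-v\cdot\nabla L_jw=-\int\delta_yw\cdot(\delta_yv\cdot\nabla)\kappa_j(y)\,dy. \tag{9}
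$$

Since $\langle w\cdot(v\cdot\nabla w)\rangle=0$ and $\langle L_jw\;v\cdot\nabla L_jw\rangle=0$, we also have

$$
\sum_j\langle L_jw\;R_j(v,w)\rangle=0. \tag{10}
$$

Equation (1) becomes

$$
dL_ju=-\big[\lambda u\cdot\nabla L_ju+\lambda R_j(u,u)+\mathcal DL_ju\big]dt+dW_j. \tag{11}
$$

The variance of $dW_j(x)$ is at most $C\,dt$, and it vanishes when $2^j\ge2k_f$.

Two elementary facts will be used repeatedly. First, if $v=\sum_iL_i^*v^i$, then

$$
\delta_yv(x)=\sum_i\int\psi_{i,y}(z)\,v^i(x+z)\,dz,\qquad
\int|\psi_{i,y}|\,dz\le C\,2^{i/3}b_i(y). \tag{12}
$$

Here $\psi_{i,y}(z)=\kappa_i(y-z)-\kappa_i(-z)$ and $b_i(y)=2^{-i/3}\min(1,2^i|y|)$, so that $\sum_ib_i(y)\le C|y|^{1/3}$.

Second, if $F$ has no modes below $2^{j-1}$ and $g$ is nondecreasing, then

$$
\langle g(F)\,\mathcal DF\rangle\ge c\,2^{2j/3}\langle F\,g(F)\rangle, \tag{13}
$$

with $c$ independent of $g$. The proof follows an idea of Li [11]. We have $\mathcal DF=-\int J(y)\,\delta_yF\,dy$ with $J={\rm const}\cdot|y|^{-8/3}$. Take an even Schwartz function $\eta$ with unit integral and Fourier support in $k<1/2$, and put $\eta_j=2^{2j}\eta(2^jy)$. Then $-\int\eta_j\,\delta_yF\,dy=F$, and $J'=J-c\,2^{2j/3}\eta_j\ge0$ for small $c$. The difference of the two sides of (13) is therefore $\frac12\int J'\langle\delta_yg(F)\,\delta_yF\rangle\,dy\ge0$.

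We now estimate the normalized amplitudes $X_j=2^{j/3}L_ju$ in the steady state. Moments of order above two do not satisfy a closed inequality. We use instead a functional that grows rapidly up to a threshold $M$ of order $1/\lambda$ and behaves like the energy beyond it.

Let $g$ be odd and continuously differentiable, with $0\le g'\le1$ and $|X-g(X)|\le M$. Put

$$
d_j=\langle X_jg(X_j)\rangle,\qquad w^j=2^{-j/3}g(X_j),\qquad v^j=L_ju-w^j.
$$

Then $u=v+w$, with $v=\sum L_j^*v^j$ and $w=\sum L_j^*w^j$. Since $|v^j|\le M2^{-j/3}$, (12) gives the pointwise bounds

$$
|\delta_yv|\le CM|y|^{1/3},\qquad |L_jv|\le CM2^{-j/3}.
$$

Apply Itô's formula to the box average of $2^{-2j/3}\Phi(X_j)$, where $\Phi'=g$. The advection term in (11) averages to zero. Stationarity and (13) give

$$
c\sum_jd_j\le\lambda|I|+C\sum_{2^j<2k_f}\langle g'(X_j)\rangle,\qquad I=\sum_j\langle w^jR_j(u,u)\rangle. \tag{14}
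$$

By (10) and the identity $w^j-L_jw=L_jv-v^j$,

$$
I=\sum_j\langle w^jR_j(u,v)\rangle+\sum_j\langle(L_jv-v^j)\,R_j(u,w)\rangle. \tag{15}
$$

Every term now contains a bounded factor.

To treat the other two factors, note that $|X|\,|g(X')|\le Xg(X)+X'g(X')$, because $g$ is odd and monotone. Hence $\langle|X_i(x+z)|\,|g(X_l(x+z'))|\rangle\le d_i+d_l$ for all shifts $z,z'$. By (12),

$$
\langle|w^j||\delta_yu|\rangle\le C2^{-j/3}\sum_ib_i(y)(d_i+d_j),\qquad
\langle|\delta_yu||\delta_yw|\rangle\le C|y|^{1/3}\sum_ib_i(y)\,d_i.
$$

Insert these bounds in (9) and (15), and use

$$
2^{-j/3}\int|\nabla\kappa_j|\,|y|^{1/3}b_i(y)\,dy\le C2^{-|i-j|/3}.
$$

The result is $|I|\le C_1M\sum_jd_j$, with $C_1$ independent of $g$. We choose $M=c/(2C_1\lambda)$, where $c$ is the constant in (14). Then

$$
\sum_jd_j\le C_0\sum_{2^j<2k_f}\langle g'(X_j)\rangle, \tag{16}
$$

with an absolute constant $C_0$.

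Now put $\gamma=1/(8C_0)$ and take $g(X)=g_0Xe^{\gamma X^2}$ for $|X|\le M$, continued with unit slope for $|X|>M$. Fix $g_0$ by $g'(M)=1$. This function meets all the requirements above.

For $|X|\le M$ we have $g'=(X^{-2}+2\gamma)Xg$. If $\lambda_0$ is small, then $M^2\ge4C_0$, and so $g'\le Xg/(2C_0)$ whenever $X^2\ge4C_0$. For $X^2\le4C_0$ we have $g'\le4g_0$. The sum on the right of (16) has at most $C\lambda^{-2}$ terms, so $\sum_jd_j\le Cg_0\lambda^{-2}$. Dividing by $g_0$, we obtain for every $j$

$$
\langle\exp(\gamma\min(X_j^2,M^2))\rangle\le C\lambda^{-2}. \tag{17}
$$

It follows that $\|\min(|X_j|,M)\|_8\le C\ell$, and that $|X_j|>M$ has probability at most $C\lambda^{-2}e^{-\gamma M^2}$.

On this rare event a crude bound suffices. Itô's formula for $\zeta^{16}$ and (13) with $j=0$ give $\langle\zeta^{16}\rangle\le Ck_f^2\langle\zeta^{14}\rangle$. Hence $\|X_j\|_{16}\le C\|\zeta\|_{16}\le Ck_f$. By the Cauchy–Schwarz inequality, the event contributes at most $Ck_f^8\lambda^{-1}e^{-\gamma M^2/2}$ to $\langle X_j^8\rangle$. This is bounded if $c_0$ is small enough. Together with (12), we have proved

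$$
\|L_ju\|_8\le C\ell\,2^{-j/3},\qquad \|\delta_yu\|_8\le C\ell\,|y|^{1/3}. \tag{18}
$$

The Gaussian field $Z$ obeys the same bounds.

Next we remove the sweeping by passing to the quasi-Lagrangian frame of Belinicher and L'vov [12]. Let $\dot x_t=\lambda u(x_t,t)$, with $x_0$ uniformly distributed and independent of the flow, and put $\tilde u(y,t)=u(x_t+y,t)$. The flow preserves area. At each time, $\tilde u$ therefore has the law of the steady field shifted by an independent uniform vector. In particular, (18) holds for ensemble averages of $\tilde u$ at any fixed point.

By Lévy's characterization, the processes $\tilde\beta_{\bf k}=\int e^{i{\bf k}\cdot x_t}d\beta_{\bf k}$ have the same joint law as the $\beta_{\bf k}$. Realize $Z$ as the stationary solution of the linear equation driven by $\tilde\beta$, and put $Y=\tilde u-Z$. The noise cancels, and (11) gives

$$
(\partial_t+\mathcal D)L_jY=-\lambda Q_j[\tilde u],\qquad
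Q_j[u](y)=R_j(u,u)(y)+(u(y)-u(0))\cdot\nabla L_ju(y). \tag{19}
$$

By (9) and (18),

$$
\|Q_j[\tilde u](y)\|_4\le C\ell^22^{j/3}(1+2^j|y|)^{1/3}.
$$

The spectrum of $Q_j$ lies in the support of $\varphi_j$. There $e^{-t\mathcal D}$ acts by convolution with a kernel whose $L^1$ norm, weighted by $(1+2^j|z|)^{1/3}$, is at most $C\exp(-c\,2^{2j/3}t)$. Fix $t$ with $e^{-ct}\le\lambda$. Duhamel's formula, together with the direct bound (18), gives

$$
\|L_jY(y)\|_4\le C\ell^22^{-j/3}\min\{1,\ \lambda(1+2^j|y|)^{1/3}\}.
$$

We insert this in (12) and use $\int|\psi_{j,y}|(1+2^j|z|)^{1/3}dz\le C\min\{2^j|y|,(2^j|y|)^{1/3}\}$. For all $y$,

$$
\|Y(y)-Y(0)\|_4\le C\ell^2\sum_j2^{-j/3}\min\{1,\ \lambda2^j|y|,\ \lambda(2^j|y|)^{1/3}\}\le C\lambda\ell^4|y|^{1/3}. \tag{20}
$$

The extra factor $\ell^2$ counts the octaves with $1<2^j|y|<\lambda^{-3}$.

The first estimate in (7) follows at once. Indeed, $S$ is a bounded number of terms of the form $K^2\int n(y)\langle L_ju(2^{-j}y)L_ju(0)\rangle\,dy$, with $2^j$ comparable to $K$ and $n$ in a bounded set of Schwartz functions. By (18) and (20), replacing $\tilde u$ by $Z$ changes $S$ by at most $C\lambda\ell^5K^{4/3}$.

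The triple moments are themselves of order $\lambda$, so they require one further step. Consider three octaves with $i\le j+C$ and $|l-j|\le C$, and the cubic form

$$
F=\sum_{{\bf k}+{\bf p}+{\bf q}=0}m(2^{-i}{\bf k},2^{-j}{\bf p})\,\varphi_i(k)\varphi_j(p)\varphi_l(q)\,\theta_{\bf k}\theta_{\bf p}\theta_{\bf q}.
$$

We assume that $m$, a function on $\mathbb R^4$, vanishes outside the support of $\varphi_i\varphi_j\varphi_l$. Let $F^0$ be the value assigned to $\langle F\rangle$ by (3), (4) with $U=U^0$. We claim that, for some $s<5/2$ depending only on $\alpha$,

$$
|\langle F\rangle-F^0|\le C\lambda^{1+\alpha}\,2^{-(i+2j)/3}\|m\|_{H^s},\qquad
|F^0|\le C\lambda\,2^{-(i+2j)/3}\|m\|_{H^s}. \tag{21}
$$

To prove this, let $F_\Theta$ be the form with symbol $\Theta m$. On the support of $m$, the function $2^{2j/3}\Theta$ is smooth in the scaled variables, uniformly in $i,j,l$. Thus $F_\Theta$ is the box average of

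$$
2^{-2j/3}\iint n(y,z)\,L_iu(x+y_1)\,L_ju(x+y_2)\,L_lu(x)\,dy\,dz,\qquad y_1=2^{-i}y,\quad y_2=2^{-j}z,
$$

where $n$ is the inverse Fourier transform of $2^{2j/3}\Theta m$. With $\rho=1+|y|+|z|$, the Cauchy–Schwarz inequality in $\mathbb R^4$ gives

$$
\iint|n|\,\rho^b\,dy\,dz\le C\|m\|_{H^s}\qquad\text{for } s>2+b. \tag{22}
$$

Apply Itô's formula to $F_\Theta$. By (4), the dissipation contributes exactly $-F$. The Itô correction vanishes, since ${\bf p}=-{\bf k}$ would force ${\bf q}=0$.

In the nonlinear contribution, subtract from each factor its advection by $u(x)$. The subtracted terms add up to $u\cdot\nabla$ of the whole product, whose box average is zero. Stationarity now yields the exact identity

$$
\langle F\rangle=-\lambda\,2^{-2j/3}\iint n\,\langle G[\tilde u]\rangle\,dy\,dz, \tag{23}
$$

where

$$
G[u]=Q_i(y_1)\,L_ju(y_2)\,L_lu(0)+L_iu(y_1)\,Q_j(y_2)\,L_lu(0)+L_iu(y_1)\,L_ju(y_2)\,Q_l(0).
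$$

If $\tilde u$ is replaced by $Z$, the right side of (23) equals $F^0$. To see this, undo the subtraction and apply Wick's rule. Each of the three legs has two nonzero pairings, and these give the three terms of (3).

It remains to compare $G[\tilde u]$ with $G[Z]$. For the first leg, (9), (18) and (20) give

$$
\begin{aligned}
\|L_i\tilde u(y_1)\|_4&\le C\ell\,2^{-i/3}, & \|L_iY(y_1)\|_4&\le C\lambda\ell^42^{-i/3}\rho^{1/3},\\
\|Q_i[\tilde u](y_1)\|_2&\le C\ell^22^{i/3}\rho^{1/3}, & \|Q_i[\tilde u](y_1)-Q_i[Z](y_1)\|_2&\le C\lambda\ell^52^{i/3}\rho^{2/3}.
\end{aligned}
$$

The bounds on the left also hold for $Z$, without the powers of $\ell$. The other two legs obey the same estimates with $j$ in place of $i$. By Hölder's inequality,

$$
2^{-2j/3}|\langle G[\tilde u]-G[Z]\rangle|\le C\ell^7\,2^{-(i+2j)/3}\min(\rho^{1/3},\lambda\rho^{2/3}).
$$

For $\alpha<\alpha'<1/2$, the minimum is at most $\lambda^{\alpha'}\rho^{(1+\alpha')/3}$, and $\lambda^{\alpha'}\ell^7\le C\lambda^\alpha$. Since $(1+\alpha')/3<1/2$, (22) applies with some $s<5/2$. This proves the first bound in (21). The second follows in the same way from the bounds on $Z$ alone.

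We apply (21) first to the flux. By symmetry,

$$
\Pi=-\frac\lambda6\sum\big[A_k(\chi_k-\chi_p)+A_q(\chi_q-\chi_p)\big]\langle\theta_{\bf k}\theta_{\bf p}\theta_{\bf q}\rangle,\qquad \chi_k=\chi(k/K),
$$

and the bracket is symmetric in the three legs. Insert $1=\sum\varphi_i^2\varphi_j^2\varphi_l^2$ and order the legs so that $i\le j\le l$. The triangle inequality gives $l\le j+2$.

In the scaled variables, and together with all derivatives,

$$
A_k=\frac{({\bf k}\times{\bf p})(2{\bf k}\cdot{\bf p}+k^2)}{kpq}=O(2^i),\qquad A_q=O(2^j),\qquad \chi_q-\chi_p=O(2^{i-j}).
$$

Hence $\|m\|_{H^s}\le C2^i$. The bracket vanishes unless $2^i\le CK$ and $2^j\ge K/C$. By (21), the total error is at most $C\lambda^{2+\alpha}\sum2^{-2(j-i)/3}$, summed over these $i,j$. The sum is bounded independently of $K$, which proves the second estimate in (7).

For the subgrid transfer, put $H(\xi,r)=\int_0^rh(\xi,r')\,dr'$. Then

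$$
\mathcal T=-\lambda\sum H\big(k/K,\max(p,q)/K\big)\,A_k\langle\theta_{\bf k}\theta_{\bf p}\theta_{\bf q}\rangle.
$$

Because of the support of $h$, only triads with $k$ comparable to $K$ and $\min(p,q)\ge cK$ contribute. We insert the same partition of unity.

When $j-i$ is large, $H$ does not depend on its second argument, and the symbol is smooth. For the finitely many other values of $j-i$, the sharp cutoff produces a kink at $p=q$. However, $A_k$ contains the factor $q^2-p^2$. The symbol is therefore a smooth function plus a smooth multiple of $(q^2-p^2)_+^2$. The gradient of $q^2-p^2$ with respect to ${\bf p}$ is $2{\bf k}\ne0$, so this symbol belongs to $H^s$ for every $s<5/2$.

Again $\|m\|_{H^s}\le C2^i$, and the errors in (21) form a geometric series in $j-i$. This completes the proof of (7).

To obtain (8), take $a_k=1$ for $k\le k_f$. The second bound in (21) shows that triads with a leg far from $K$ contribute uniformly little to $\Pi^0/\lambda^2$ and $\mathcal T^0/\lambda^2$. The remaining sums, like $S^0$, are Riemann sums of continuous functions. We may therefore pass to the continuum with $U=k^{-8/3}$.

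Let $D>0$ be the second divided difference of the convex function $t^{4/3}$ at the points $k^2,p^2,q^2$. The bracket in (3) factorizes:

$$
A_kU_pU_q+A_pU_qU_k+A_qU_kU_p=A_k\,(k^2-p^2)(k^2-q^2)\,(kpq)^{-8/3}D.
$$

Set $k=1$ and define

$$
\tau(r)=\int_{\max(p,q)>r}\mathcal I\,d^2p,\qquad
\mathcal I=\Theta A_k^2\,(1-p^2)(1-q^2)\,(pq)^{-8/3}D. \tag{24}
$$

By scaling, the closure gives $\nu=\frac\pi{16}\lambda^2k_c^{-4/3}N(k/k_c)$, with

$$
N(\xi)=-\frac{4}{\pi\Theta_0}\,\xi^{-4/3}\,\tau(1/\xi),\qquad \Theta_0=\Theta(0,1,1)=\tfrac12. \tag{25}
$$

This proves the limit of $\bar\nu$ in (8).

Let $\phi$ be the angle between ${\bf k}$ and ${\bf p}$. The divided difference at $0,1,1$ equals $1/3$, so

$$
\mathcal I=\tfrac43\Theta_0\,p^{-10/3}\big[\sin^2\!\phi\cos^2\!\phi+o(1)\big]\quad(p\to\infty),\qquad
\mathcal I=-\tfrac23\Theta_0\,p^{-5/3}\big[\sin^2\!\phi\cos\phi+o(1)\big]\quad(p\to0). \tag{26}
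$$

Thus (24) converges absolutely. The first formula gives $\tau(r)\sim\frac\pi4\Theta_0r^{-4/3}$, that is, Kraichnan's plateau $N(0)=-1$. If $\xi\le1/2$, then $k$ is the shortest leg of every contributing triad. In that case $\mathcal I\ge0$, and $N(\xi)<0$.

The remaining signs follow from Kraichnan's scaling argument [13]. Consider triads with legs in the ratio $\sigma_1<\sigma_2<1$. By (24), the transfers into the three legs, per logarithmic interval of scale, are

$$
t_1=(1-\sigma_2^2)P,\qquad t_2=-(1-\sigma_1^2)P,\qquad t_3=(\sigma_2^2-\sigma_1^2)P,
$$

with a density $P(\sigma_1,\sigma_2)>0$ that does not depend on the scale. The quantity $\tau(1)$ collects the triads in which $k$ is not the longest leg. It is therefore a positive multiple of $\iint(t_1+t_2)=-\iint t_3<0$, and so $N(1)>0$.

Integrating the flux over the scale of the triad by Frullani's formula gives

$$
\Pi_*=\tfrac12\iint\big[t_1\ln(1/\sigma_1)+t_2\ln(1/\sigma_2)\big]\,d\sigma_1d\sigma_2.
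$$

This is positive because $\ln(1/\sigma)/(1-\sigma^2)$ is decreasing. The theorem is proved.

We turn to the flattening of the cusp reported in [3]. There the closure was recomputed with a spectrum depleted at low wave numbers. Since (7) allows arbitrary amplitudes $a_k$, it justifies this procedure for the present flow.

Let $a_k=0$ for $k<k_0$, and keep $k_0/K$ fixed in the continuum limit. Denote the resulting curve by $N_\sigma$, where $\sigma=k_0/k_c$, with the normalization of (25). As $\epsilon=\max(\sigma,1-\xi)\to0$,

$$
N(1)-N_\sigma(\xi)=\frac{16}\pi\int_{-\pi/2}^{\pi/2}\sin^2\!\phi\,\cos\phi\,\Big[\max\Big(\sigma,\frac{1-\xi}{\cos\phi}\Big)\Big]^{1/3}d\phi+o(\epsilon^{1/3}). \tag{27}
$$

To derive (27), set $k=1$ and use the symmetry between ${\bf p}$ and ${\bf q}$ to assume $p<q$. Relative to $\tau(1)$, the missing triads are those with $q>1$ and either $q\le1/\xi$ or $p<\sigma/\xi$. For $p<\sigma/\xi$ one term of (3) survives, but it is $O(p)$ and contributes only $O(\sigma^3)$.

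On the missing set, $|\mathcal I|\le Cp^{-8/3}\min(p,\epsilon)$. The part with $p>B\epsilon$, for large $B$, lies in an annulus of width $O(\epsilon)$ and contributes $O(\epsilon^{1/3}B^{-5/3})$. In the rest, $q=1+p\cos\phi+O(p^2)$, so the set reduces to $\cos\phi>0$, $p<\max(\sigma,(1-\xi)/\cos\phi)$. We integrate the second formula of (26) over this region, double the result, and let $B\to\infty$. This gives (27).

Two limiting forms of (27) are

$$
N(1)-N(\xi)\sim\frac{16}{\pi}\,\frac{\Gamma(3/2)\Gamma(5/6)}{\Gamma(7/3)}\,(1-\xi)^{1/3}\approx4.28\,(1-\xi)^{1/3},
$$

$$
N(1)-N_\sigma(1)\sim\frac{32}{3\pi}\Big(\frac{k_0}{k_c}\Big)^{1/3}\approx3.40\,\Big(\frac{k_0}{k_c}\Big)^{1/3}.
$$

The factor $\Theta_0$ has cancelled. The same constants therefore hold for every closure whose relaxation time is symmetric, positive, homogeneous of degree $-2/3$ and continuous up to degenerate triads.

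The exponent $1/3$ makes the approach to the full cusp very slow. For $k_0/k_c=0.1$, roughly the ratio in [3], the leading term of the deficit is about $1.6$. This is comparable with the peak value $N(1)\approx2.1$ quoted there.

The theorem requires small $\lambda$ and averages over windows of $k$ and $k_c$. Every octave is forced and damped, and the inverse flux is a fraction of order $\lambda^2$ of the energy input per octave. The result thus does not establish the closures in the unforced, strongly nonlinear range simulated in [3]. For the stirred flow (5), it proves that the TFM and RG eddy viscosity is asymptotically exact, over an exponentially wide range of scales and far beyond the onset of sweeping.
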